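\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\cs}{c_{\mathrm{scal}}}
\newcommand{\convd}{\xrightarrow{(d)}}

\title{A short proof of the scaling limit of multitype Bienaym\'e trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Addario-Berry, Beltran, Stufler and Th\'evenin showed that a critical irreducible multitype Bienaym\'e tree with finite exponential moments, conditioned on a weighted count of its vertices, converges after rescaling to the Brownian Continuum Random Tree. We give a short proof, which yields the same explicit constant and only requires moments of all orders. The tree is coded by a one-dimensional random walk, and a single first-moment estimate shows that this walk is asymptotically proportional to the height. No earlier scaling limit for trees is used.
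\end{abstract}

\section{Introduction}

\subsection{Motivation}

A multitype Bienaym\'e (or Galton--Watson) tree records the genealogy of a population in which each individual reproduces according to a law determined by its type. For a single type, Aldous \cite{Ald93} proved that a critical tree with finite variance, conditioned to have $n$ vertices and rescaled by a constant times $n^{-1/2}$, approaches the Brownian Continuum Random Tree (CRT). With several types, one has to choose what is meant by size. Miermont \cite{Mie08} obtained the same limit when the size is the number of vertices of one given type; see also \cite{HS21}. Stephenson \cite{Ste18} found the local limit when the size is a weighted count of the vertices of all types. The scaling limit for such counts is the main theorem of Addario-Berry, Beltran, Stufler and Th\'evenin \cite{ABST}, whose proof is the only one we know of.

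That proof has three stages. First, the reduced tree, formed by the vertices of type $1$, is shown to converge by means of the invariance principle of Broutin and Marckert \cite{BM14} for trees with given degrees. Next, the convergence is carried over to a flattened tree, which accounts for the mass of the other types. Last, a blow-up operation and an estimate along a spine recover the true distances. The probability of the conditioning event is taken from \cite{Ste18}, and the scaling constant is identified through Miermont's limit theorem.

Our observation is that the spine estimate, applied to a different quantity, makes the convergence of the two intermediate trees unnecessary. Cut the tree into blobs at its vertices of type $1$. Each blob crossed by an ancestral line adds an amount $D$ to the height and an amount $R$ to the \L ukasiewicz path of the type $1$ vertices. Along a spine the pairs $(R,D)$ are i.i.d. One deviation bound for $R-\kappa D$, where $\kappa=\E R/\E D$, therefore shows that the path is close to $\kappa$ times the \emph{true} height, at all these vertices at once. The path converges to a Brownian excursion because the conditioning ignores the order of the blobs. Moreover, a crude lower bound on the probability of the conditioning event is enough, and we obtain one by gluing trees together.

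Most of the ingredients have a history. The reduction to one type and the expectations in Lemma~\ref{lem:blob} go back to \cite{Mie08}. Blobs are taken from \cite{ABST}, and Bernard and Stephenson \cite{BS26} recently used them to simplify proofs of local limits. Comparing the height with the \L ukasiewicz path, by bounds strong enough to survive the conditioning, is the method of Marckert and Mokkadem \cite{MM03} for one type. Related comparisons in more general models appear in \cite{dR17,HP26}. The spine identity is the classical one of \cite{LPP95}, and Section~\ref{ssec:exc} follows the treatment of the \L ukasiewicz path in \cite{BM14}. Our contribution is the direct route just described, together with the elementary proof of Proposition~\ref{prop:lower}.

\subsection{Background on random trees}

\subsubsection{Multitype Bienaym\'e trees}

All trees are rooted plane trees, with vertices in lexicographical order. A vertex counts as one of its own ancestors and descendants. For a finite tree $T$, we write $|T|$ for its number of vertices, $d_T$ for its graph distance, $h(v)$ for the distance from $v$ to the root, and $m_T$ for the uniform probability measure on its vertices.

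Let $[K]=\{1,\dots,K\}$ be the set of types, and let $\bz=(\zeta^{(i)})_{i\in[K]}$ be a family of laws on finite words over $[K]$. In the Bienaym\'e tree $\cT$ the root has type $1$, vertices reproduce independently, and the types of the children of a type $i$ vertex form a word with law $\zeta^{(i)}$. Writing $Z^{(i)}_j$ for the number of letters $j$ in such a word, we set
\[
M_{ij}=\E\big[Z^{(i)}_j\big],\qquad
Q^{(i)}_{jk}=\E\big[Z^{(i)}_j\big(Z^{(i)}_k-\mathbf 1_{j=k}\big)\big].
\]
We call $\bz$ \emph{irreducible} if $M$ is irreducible, \emph{critical} if $M$ has spectral radius $1$, and \emph{nondegenerate} if some type has two or more children with positive probability.

\subsubsection{The Brownian CRT and the topology}

For $f\in C[0,1]$, the formula
\[
d_f(s,t)=f(s)+f(t)-2\min_{[s\wedge t,\,s\vee t]}f
\]
defines a pseudo-metric on $[0,1]$. Let $\cT_f$ be the quotient metric space, rooted at the class of $0$ and equipped with the image of Lebesgue measure. The Brownian CRT is $\cT_\be$, where $\be$ is a standard Brownian excursion.

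The rooted Gromov--Hausdorff--Prokhorov distance $d_{GHP}$ between two compact rooted measured metric spaces is the infimum, over isometric embeddings into a common space, of the sum of the distance between the roots, the Hausdorff distance and the Prokhorov distance \cite{ADH13}. We use it through one standard bound. For $i=1,2$, let $\phi_i$ map $[0,1]$ onto $(X_i,d_i)$, sending $0$ to the root and Lebesgue measure to the measure of $X_i$. Then
\begin{equation}\label{eq:ghp}
d_{GHP}(X_1,X_2)\le 3\sup_{s,t}\big|d_1(\phi_1(s),\phi_1(t))-d_2(\phi_2(s),\phi_2(t))\big|.
\end{equation}
Indeed, if $\varepsilon$ exceeds the supremum, then $d(x,y)=\inf_t\{d_1(x,\phi_1(t))+\varepsilon+d_2(\phi_2(t),y)\}$ extends $d_1$ and $d_2$ to a metric on $X_1\sqcup X_2$, and $d(\phi_1(t),\phi_2(t))=\varepsilon$ for every $t$. In particular, $f\mapsto\cT_f$ is continuous.

\subsection{Main result}

Suppose that $\bz$ is critical, irreducible and nondegenerate. Let $\mathbf a$ and $\mathbf b$ be the positive left and right $1$-eigenvectors of $M$, normalized by $\sum_i a_i=\sum_i a_ib_i=1$, and put
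\[
\sigma^2=\sum_{i,j,k}a_ib_jb_kQ^{(i)}_{jk}>0 .
\]
Fix a nonzero vector $\bl=(\lambda_1,\dots,\lambda_K)$ of nonnegative integers. A vertex of type $i$ has \emph{weight} $\lambda_i$, and $\#_{\bl}\cT$ is the total weight of $\cT$. Let $p_n=\Pb(\#_{\bl}\cT=n)$. When $p_n>0$, let $\cT_n$ be the tree $\cT$ conditioned on $\#_{\bl}\cT=n$.

\begin{theorem}\label{thm:main}
Let $\bz$ be critical, irreducible and nondegenerate, and suppose that every $Z^{(i)}_j$ has finite moments of all orders. Then, as $n\to\infty$ along the integers with $p_n>0$,
\[
\Big(\cT_n,\frac{\cs}{\sqrt n}\,d_{\cT_n},m_{\cT_n}\Big)\convd\cT_\be,
\qquad\text{where}\quad
\cs=\frac{\sigma}{2}\sqrt{\sum_{i=1}^K\lambda_ia_i},
\]
for the rooted Gromov--Hausdorff--Prokhorov topology.
\end{theorem}

This is \cite[Theorem 1.3]{ABST}, with exponential moments weakened to moments of all orders. Some $\lambda_i$ may vanish, and no aperiodicity is assumed. Other root types are covered by relabelling. The tail bounds for the height in \cite{ABST} are a separate result, which we do not reprove.

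\paragraph*{Outline of the paper}
Section~\ref{sec:blobs} codes the tree by a random walk. Section~\ref{sec:walk} shows that this walk converges, and Section~\ref{sec:tree} reads the distances in the tree from it. The appendix contains a deviation inequality and states the classical results on random walks that we use.

\paragraph*{Notation}
We write $\Pb_n=\Pb(\,\cdot\mid\#_{\bl}\cT=n)$. An event holds \emph{with high probability} if its $\Pb_n$-probability tends to $1$. Constants in $O(\cdot)$ are deterministic, and $\V$ denotes variance.

\section{Decomposition of random trees}\label{sec:blobs}

\subsection{Blobs}

\begin{definition}[Blob]
The \emph{blob} of a type $1$ vertex $u$ is the subtree formed by those descendants $v$ of $u$ such that no vertex strictly between $u$ and $v$ has type $1$. Its type $1$ vertices other than $u$ are its \emph{exits}; they are leaves of the blob. Its remaining vertices, including $u$, are \emph{inner}.
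\end{definition}

Every vertex of $\cT$ is an inner vertex of exactly one blob. For a blob $\beta$, let $\xi(\beta)$ be the number of exits, $N(\beta)$ the number of inner vertices, and $\Lambda(\beta)$ the total weight of the inner vertices. For an exit $x$ of $\beta$, let $D(\beta,x)\ge1$ be its height in $\beta$, and let $R(\beta,x)$ be the number of exits of $\beta$ that come after it. Let $B$ be the blob of the root of $\cT$, and write $\xi=\xi(B)$.

\begin{lemma}\label{lem:blob}
The size $|B|$ has finite moments of all orders, and
\[
\E\Lambda(B)=\sum_i\frac{\lambda_ia_i}{a_1},\qquad
\E\xi=1,\qquad
\E[\xi(\xi-1)]=\frac{\sigma^2}{a_1b_1^2},\qquad
\E\sum_{x\text{ exit}}D(B,x)=\frac1{a_1b_1}.
\]
\end{lemma}

\begin{proof}
Let $M^*$ be $M$ with its first column set to zero. Decreasing an entry of an irreducible nonnegative matrix strictly decreases its spectral radius (Perron--Frobenius), so $G=\sum_{r\ge0}(M^*)^r=(I-M^*)^{-1}$ is finite. Among its descendants in $B$, an inner vertex of type $i$ has on average $G_{ij}$ inner vertices of type $j$ and $(GM)_{i1}$ exits. The eigenvector equations read $\mathbf a(I-M^*)=(a_1,0,\dots,0)$ and $(I-M^*)\mathbf b=b_1(M_{i1})_{i\in[K]}$, whence
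\[
G_{1i}=a_i/a_1,\qquad (GM)_{i1}=b_i/b_1 .
\]
Thus $B$ has on average $a_i/a_1$ inner vertices of type $i$, and a vertex of type $i$ in $B$ has on average $b_i/b_1$ exits among its descendants. (The latter also holds when the vertex is itself an exit.) This gives the first two formulas. Counting ordered pairs of distinct exits according to their last common ancestor gives
\[
\E[\xi(\xi-1)]=\sum_{i,j,k}\frac{a_i}{a_1}\,Q^{(i)}_{jk}\,\frac{b_j}{b_1}\frac{b_k}{b_1}.
\]
The height of an exit is its number of inner ancestors, so the last expectation is $\sum_i(a_i/a_1)(b_i/b_1)$.

For the moments, reveal the children in $B$ of the vertices of $B$, one vertex at a time in lexicographical order. Let $\E|B|+S_k$ be the conditional expectation of $|B|$ after $k$ steps. Each vertex has a bounded expected number of descendants in $B$. Hence an increment of the martingale $S$ is at most a constant times one plus the number of children just revealed, and these increments are bounded in every $L^p$. If $|B|\ge k$, then $S_k\ge k-\E|B|$. By Lemma~\ref{lem:dev} with $x=k$, this has probability $O(k^{-A})$ for every $A$.
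\end{proof}

In particular, $\xi$ takes the value $0$, and a value at least $2$, with positive probability. We define three positive constants, and note that their relation to $\cs$ is immediate from Lemma~\ref{lem:blob}:
\begin{equation}\label{eq:const}
\mu=\E\Lambda(B),\qquad
\theta=\sqrt{\V[\xi]/\mu},\qquad
\kappa=\frac{\sigma^2}{2b_1},\qquad
\frac{\kappa}{\theta}=\cs .
\end{equation}

\subsection{The \L ukasiewicz path}

Let $B_0,B_1,\dots$ be independent copies of $B$, and set
\[
W_k=\sum_{j<k}\big(\xi(B_j)-1\big),\qquad \tau=\min\{k:W_k=-1\}.
\]
The walk $W$ is centred and not constant, so $\tau$ is almost surely finite. Start from $B_0$ and, for $j=1,2,\dots$, glue the root of $B_j$ to the lexicographically first unused exit. Once $j$ blobs are in place there are $W_j+1$ unused exits, so the construction stops after $\tau$ blobs. By the branching property the result has the law of $\cT$, and we take it to be $\cT$. The roots $u_0,\dots,u_{\tau-1}$ of the blobs are the type $1$ vertices in lexicographical order, and
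\[
\#_{\bl}\cT=\sum_{j<\tau}\Lambda(B_j),\qquad |\cT|=\sum_{j<\tau}N(B_j).
\]

Suppose that the path from the root to $u_j$ crosses the blobs $\beta_1,\dots,\beta_k$ and leaves them through the exits $x_1,\dots,x_k$. Call $(\beta_i,x_i)_{i\le k}$ the \emph{itinerary} of $u_j$. Then
\begin{equation}\label{eq:itin}
h(u_j)=\sum_{i=1}^kD(\beta_i,x_i),\qquad W_j=\sum_{i=1}^kR(\beta_i,x_i).
\end{equation}
The first identity is clear. For the second, $W_j$ counts the exits of $B_0,\dots,B_{j-1}$ that come after $u_j$. The descendants of a vertex form a lexicographical interval, so such an exit belongs to a blob whose root is an ancestor of $u_j$. These exits are therefore exactly those that follow $x_i$ in $\beta_i$, for some $i$.

\section{Convergence of the \L ukasiewicz path}\label{sec:walk}

Interpolate $W$ linearly, and set $w_n(t)=W_{\tau t}/(\theta\sqrt n)$ for $t\in[0,1]$. This section proves the following.

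\begin{proposition}\label{prop:walk}
Under $\Pb_n$, we have $w_n\convd\be$ in $C[0,1]$.
\end{proposition}

\subsection{The cost of the conditioning}

The sharp order of $p_n$ is $n^{-3/2}$, see \cite{Ste18}. Any polynomial lower bound will do for us.

\begin{proposition}\label{prop:lower}
There is $c>0$ such that $p_n\ge cn^{-15}$ for every $n\ge1$ with $p_n>0$.
\end{proposition}

\begin{proof}
Take a possible blob with at least two exits, and close all but two of them with a possible blob that has no exit. The resulting piece has some weight $r\ge0$ and occurs at the root of $\cT$ with some probability $\gamma>0$. Its two open exits carry independent copies of $\cT$, so $p_{i+j+r}\ge\gamma p_ip_j$. In terms of $q_m=\gamma p_{m-r}$, this says
\begin{equation}\label{eq:super}
q_{m+m'}\ge q_mq_{m'}.
\end{equation}
The set $\Sigma=\{m\ge1:q_m>0\}$ is thus closed under addition, and so contains all large multiples of its greatest common divisor.

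We claim that for each large $m$ there is an integer $m'$ with
\begin{equation}\label{eq:window}
m^{3/4}\le m-m'\le m^{4/5}\qquad\text{and}\qquad q_{m'}\ge m^{-3}.
\end{equation}
By Lemma~\ref{lem:cycle} we can choose $k$ with $\mu k=m-2m^{3/4}+O(1)$ such that $\Pb(\tau=k)$ is of order $m^{-3/2}$. By Lemma~\ref{lem:dev}, $|\sum_{j<k}\Lambda(B_j)-\mu k|\le(k+m)^{2/3}$ except with probability $O(m^{-2})$. Hence, with probability at least a constant times $m^{-3/2}$, the integer $\#_{\bl}\cT+r$ lies in $[m-m^{4/5},m-m^{3/4}]$. This interval contains at most $m$ integers, and the claim follows.

Now we show by induction that $q_m\ge c_0m^{-15}$ for all $m\in\Sigma$, choosing $c_0>0$ to cover the finitely many small cases. For large $m\in\Sigma$, take $m'$ as in \eqref{eq:window}. Then $m'\in\Sigma$, so $m-m'$ is a large multiple of $\gcd\Sigma$ and belongs to $\Sigma$. By \eqref{eq:super},
\[
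q_m\ge q_{m'}\,q_{m-m'}\ge m^{-3}\cdot c_0\,(m^{4/5})^{-15}=c_0m^{-15}.\qedhere
\]
\end{proof}

Consequently,
\begin{equation}\label{eq:transfer}
\Pb(E_n)=O(n^{-16})\quad\Longrightarrow\quad\Pb_n(E_n)\to0 .
\end{equation}

\begin{corollary*}\end{corollary*}
\begin{lemma}\label{lem:conc}
Let $\Delta=\max_{j<\tau}|B_j|$. With high probability,
\begin{enumerate}
\item[(i)] $\tau=n/\mu+O(n^{2/3})$, \ $\Delta=O(n^{1/3})$ \ and \ $\sum_{j<\tau}(\xi(B_j)-1)^2=\theta^2n+O(n^{2/3})$;
\item[(ii)] $\sum_{j<k}N(B_j)=k\,\E N(B)+O(n^{2/3})$, uniformly in $k\le\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(\beta)$ be any of $\Lambda(\beta)$, $|\beta|^2$, $(\xi(\beta)-1)^2$ and $N(\beta)$. By Lemmas~\ref{lem:blob} and~\ref{lem:dev} and by \eqref{eq:transfer}, with high probability
\[
\Big|\sum_{j<k}f(B_j)-k\,\E f(B)\Big|\le(k+n)^{2/3}\qquad\text{for all }k .
\]
The first choice of $f$, at $k=\tau$, gives $|n-\mu\tau|\le(\tau+n)^{2/3}$, hence $\tau=O(n)$ and then the estimate on $\tau$. The second, at $k=j$ and $k=j+1$, gives $|B_j|^2=O(n^{2/3})$ for $j<\tau$. The last two give the remaining statements.
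\end{proof}

\subsection{Proof of Proposition~\ref{prop:walk}}\label{ssec:exc}

Condition on the multiset $\{B_0,\dots,B_{\tau-1}\}$, which determines $\tau$ and $\#_{\bl}\cT$. The estimates in Lemma~\ref{lem:conc}(i) depend only on this multiset. It therefore suffices to prove the convergence along an arbitrary deterministic sequence of multisets satisfying them.

The probability of a sequence of blobs is a product and does not depend on their order. So $(B_0,\dots,B_{\tau-1})$ is uniform among the orderings of the multiset whose walk first hits $-1$ at time $\tau$. By the cycle lemma (Lemma~\ref{lem:cycle}), we obtain such an ordering by taking a uniform one and shifting it cyclically to the first minimum of its walk. In the notation of Theorem~\ref{thm:bridge}, $w_n$ thus has the law of $\mathcal V\tilde w_n$, where $\tilde w_n$ is the rescaled walk of a uniform ordering.

By Lemma~\ref{lem:conc}(i), the numbers $(\xi(B_j)-1+1/\tau)/(\theta\sqrt n)$, $j<\tau$, satisfy the hypotheses of Theorem~\ref{thm:bridge}(a). The centring terms $1/\tau$ change the rescaled walk by at most $1/(\theta\sqrt n)$, so $\tilde w_n$ converges to a Brownian bridge. The map $\mathcal V$ is continuous at every function with a unique minimizer, and Theorem~\ref{thm:bridge}(b) gives $\mathcal V\tilde w_n\convd\be$. \qed

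\section{From the \L ukasiewicz path to the tree}\label{sec:tree}

It remains to show that $W$ encodes the distances in $\cT_n$. The error will be controlled by $\Delta$ and by
\[
\delta=\max_{j<\tau}\big|W_j-\kappa h(u_j)\big|.
\]

\subsection{Heights and distances}

The next proposition is the central step.

\begin{proposition}\label{prop:height}
Under $\Pb_n$, we have $\delta/\sqrt n\to0$ in probability.
\end{proposition}

\begin{proof}
Give each pair $(\beta,x)$, where $x$ is an exit of the blob $\beta$, the mass $\Pb(B=\beta)$. Since $\E\xi=1$, this is a probability measure; write $\hat\E$ for its expectation. By Lemma~\ref{lem:blob},
\[
\hat\E R=\tfrac12\E[\xi(\xi-1)]=\frac{\sigma^2}{2a_1b_1^2}=\kappa\,\hat\E D,
\qquad
\hat\E\big[R^p+D^p\big]\le2\,\E|B|^{p+1}<\infty .
\]
Hence the random walk $S$ whose steps have the law of $R-\kappa D$ under this measure is centred, and its steps have moments of all orders.

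The unconditioned tree has at most one vertex with a given itinerary $(\beta_i,x_i)_{i\le k}$, and has one with probability $\prod_{i\le k}\Pb(B=\beta_i)$. By \eqref{eq:itin}, the expected number of vertices $u_j$ with an itinerary of length $k$ and with $|W_j-\kappa h(u_j)|>y$ is therefore exactly $\Pb(|S_k|>y)$. For such vertices $h(u_j)\ge k$. Writing $H=\max_{j<\tau}h(u_j)$, we deduce from Lemma~\ref{lem:dev} that
\[
\Pb\big(\delta>(H+\sqrt n)^{2/3}\big)\le\sum_{k\ge0}\Pb\big(|S_k|>(k+\sqrt n)^{2/3}\big)=O(n^{-16}).
\]
By \eqref{eq:transfer}, we have $\delta\le(H+\sqrt n)^{2/3}$ with high probability. On this event, for large $n$,
\[
\kappa H\le\max_{j<\tau}W_j+\delta\le\max_{j<\tau}W_j+\tfrac{\kappa}{2}(H+\sqrt n).
\]
Proposition~\ref{prop:walk} now shows that $H/\sqrt n$ is tight. Hence so is $\delta/n^{1/3}$.
\end{proof}

Passing from heights to distances is deterministic.

\begin{lemma}\label{lem:dist}
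Let $i\le j<\tau$, and let $v$ and $v'$ be inner vertices of $B_i$ and $B_j$. Then
\[
\Big|\kappa\,d_{\cT}(v,v')-\Big(W_i+W_j-2\min_{i\le k\le j}W_k\Big)\Big|\le4\delta+(4\kappa+2)\Delta .
\]
\end{lemma}

\begin{proof}
The last common ancestor of $u_i$ and $u_j$ is an inner vertex of some blob $B_\ell$. So $d_\cT(v,v')$ is within $4\Delta$ of $h(u_i)+h(u_j)-2h(u_\ell)$, and it suffices to check that
\[
W_\ell\le\min_{i\le k\le j}W_k\le W_\ell+\Delta .
\]
Every $u_k$ with $i\le k\le j$ descends from $u_\ell$, so \eqref{eq:itin} gives the lower bound. The upper bound is trivial if $\ell=i$. Otherwise, let $u_k$ be the exit of $B_\ell$ that is an ancestor of $u_j$. It is not an ancestor of $u_i$, so $i<k\le j$. By \eqref{eq:itin}, $W_k\le W_\ell+\xi(B_\ell)\le W_\ell+\Delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We work under $\Pb_n$. List the inner vertices of $B_0$, starting with the root, then those of $B_1$, and so on. Split $[0,1]$ into $|\cT_n|$ intervals of equal length, and let $\phi$ send the $i$th interval to the $i$th vertex of the list. Then $\phi$ is onto, sends $0$ to the root, and sends Lebesgue measure to $m_{\cT_n}$.

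Let $j(t)$ be the index of the blob of which $\phi(t)$ is an inner vertex, so that
\[
\sum_{i<j(t)}N(B_i)\le t\sum_{i<\tau}N(B_i)\le\sum_{i\le j(t)}N(B_i).
\]
By Lemma~\ref{lem:conc}, with high probability $j(t)/\tau=t+O(n^{-1/3})$, uniformly in $t$. Dividing the bound of Lemma~\ref{lem:dist} by $\theta\sqrt n$ and using \eqref{eq:const}, we get
\[
\sup_{s,t}\Big|\frac{\cs}{\sqrt n}\,d_{\cT_n}(\phi(s),\phi(t))-d_{w_n}\Big(\frac{j(s)}\tau,\frac{j(t)}\tau\Big)\Big|
\le\frac{4\delta+(4\kappa+2)\Delta}{\theta\sqrt n}.
\]
The right side tends to $0$ in probability, by Proposition~\ref{prop:height} and Lemma~\ref{lem:conc}. Since $(w_n)$ is tight in $C[0,1]$, the same is true of the left side with $d_{w_n}(s,t)$ in place of $d_{w_n}(j(s)/\tau,j(t)/\tau)$. By \eqref{eq:ghp}, the $d_{GHP}$-distance between the rescaled tree $\cT_n$ and $\cT_{w_n}$ tends to $0$ in probability. Finally, $\cT_{w_n}\convd\cT_\be$ by Proposition~\ref{prop:walk} and the continuity of $f\mapsto\cT_f$. \qed

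\begin{remark}
Irreducibility was used only to ensure that $M^*$ has spectral radius below $1$, and that $M$ has nonnegative left and right $1$-eigenvectors for which $a_1$, $b_1$, $\sigma$ and $\sum_i\lambda_ia_i$ are positive. These facts persist when subcritical types are attached to a critical irreducible component as in \cite[Section 1.4]{ABST}, with $b_i=0$ for the added types. The same proof thus gives the scaling limit stated there.
\end{remark}

\appendix
\section{Estimates for random walks}

\subsection{A medium deviation inequality}

\begin{lemma}\label{lem:dev}
Let $(S_k)_{k\ge0}$ be a martingale with $S_0=0$ whose increments are bounded in $L^p$ for every $p<\infty$. Then for every $A>0$, as $x\to\infty$,
\[
\sum_{k\ge0}\Pb\big(|S_k|>(k+x)^{2/3}\big)=O(x^{-A}).
\]
\end{lemma}

\begin{proof}
For $p\ge2$, Burkholder's inequality \cite{Bur73} states that $\|S_k\|_p^2\le C_p\|\sum_{i\le k}(S_i-S_{i-1})^2\|_{p/2}$, and the right side is $O(k)$ by the triangle inequality. By Markov's inequality, the $k$th term of the sum is $O((k+x)^{-p/6})$. Take $p=6(A+1)$.
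\end{proof}

\subsection{Classical results}

The first statement combines the cycle lemma \cite[Lemma 15.3]{Jan12} with Gnedenko's local limit theorem \cite[\S49]{GK54}.

\begin{lemma}\label{lem:cycle}
A sequence of $k$ integers that are at least $-1$ and sum to $-1$ has exactly one cyclic shift whose partial sums first reach $-1$ at time $k$. This shift starts just after the first minimum of the original partial sums.

Consequently, let $\xi$ take nonnegative integer values, with mean $1$ and variance in $(0,\infty)$, and let $g$ be the greatest common divisor of its support. The walk $W$ with steps $\xi-1$ and its hitting time $\tau$ of $-1$ satisfy
\[
\Pb(\tau=k)=\frac1k\,\Pb(W_k=-1)\sim\frac{g}{\sqrt{2\pi\V[\xi]}}\,k^{-3/2}
\qquad\text{as }k\to\infty,\ k\equiv1\!\!\pmod g .
\]
\end{lemma}

For $f\in C[0,1]$ with $f(0)=0$ and first minimizer $t_*$, the Vervaat transform $\mathcal Vf$ is defined by $\mathcal Vf(t)=f(t_*+t)-f(t_*)$ for $t\le1-t_*$, and $\mathcal Vf(t)=f(1)-f(t_*)+f(t_*+t-1)$ otherwise.

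\begin{theorem}\label{thm:bridge}
\begin{enumerate}
\item[(a)] \textup{(\cite[Theorem 24.1]{Bil68}.)} For each $n$, let $x_{n,1},\dots,x_{n,k_n}$ be real numbers with $\sum_jx_{n,j}=0$. Suppose that $\sum_jx_{n,j}^2\to1$ and $\max_j|x_{n,j}|\to0$. Put them in uniformly random order, and interpolate their partial sums linearly with time step $1/k_n$. The resulting process converges in distribution in $C[0,1]$ to a standard Brownian bridge.
\item[(b)] \textup{(Vervaat \cite{Ver79}.)} A standard Brownian bridge almost surely has a unique minimizer, and its image under $\mathcal V$ is a standard Brownian excursion.
\end{enumerate}
\end{theorem}

\end{document}
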